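\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Nef line bundles in families of complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\arrow{\rightarrow}
\def\qed{\ QED}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Let $L$ be a line bundle on a family of complex projective varieties
$X\arrow T$ over a curve. If $L$ is nef on one fiber, then it is nef on all
but countably many fibers. It is an old question whether the set of
exceptions must be finite, as it is for ampleness
\cite[Proposition 1.4.14, Remark 1.4.15]{Laz}.

Langer showed that the answer is negative in positive and in mixed
characteristic \cite{Langer1, Langer2}. Over the complex numbers,
Lesieutre gave a counterexample for $\R$-divisors, on the blow-ups of
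$\P^2$ at ten points \cite{Les}. The coefficients of his divisor are
irrational, and so it does not come from a line bundle. On the positive
side, Li, Liu, and Rao proved that nefness of the canonical bundle is
constant in smooth K\"ahler families \cite{LLR}.

The question makes sense for all compact complex manifolds, with the
definition of nefness due to Demailly, Peternell, and Schneider
\cite{DPS}. It needs to be phrased with some care. Line bundles on a
Hopf surface have a real-valued degree which varies continuously, and so
nefness fails to be open at degree zero for a simple reason. The real
question is whether a line bundle which is nef on all but countably many
fibers must be nef over some nonempty open set.

In this paper, we answer that question negatively. There is a smooth
family of compact complex threefolds over a curve, with a line bundle
whose non-nef fibers form a countable set that is dense in the classical
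topology (Theorem \ref{three}). In dimension 4, the line bundle can be
taken to be that of a smooth hypersurface (Theorem \ref{four}). These
seem to be the first examples of such behavior for line bundles over $\C$.

Our manifolds are not K\"ahler, and we do not settle the original
question for projective varieties. The examples are bundles over rational
surfaces, chosen so that an $\R$-divisor of the kind found by Lesieutre
pulls back to the class of a line bundle. Theorem \ref{proj} shows that
the natural projective version of this construction cannot work.
A relatively ample line bundle which is the sum of such an $\R$-divisor
and a fiberwise nef class is nef on all but finitely many fibers.

\section{Nef line bundles on threefolds}

A line bundle $L$ on a compact complex manifold $X$ with a Hermitian form
$\omega_X$ is {\it nef} if for every $\epsilon>0$ it has a smooth Hermitian
metric whose curvature form is at least $-\epsilon\omega_X$ \cite{DPS}.
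For $X$ projective, this agrees with the usual definition. We write
$dd^c=(i/2\pi)\partial\overline{\partial}$, so that the curvature form is
$-dd^c\log|s|^2$ for a local holomorphic frame $s$.

\begin{theorem}
\label{three}
There is a proper holomorphic submersion $X\arrow T$ from a complex
manifold to a smooth connected algebraic curve, with connected fibers of
dimension 3, and a holomorphic line bundle $L$ on $X$ with the following
property. The set of points $t\in T$ such that $L|_{X_t}$ is not nef
is countable, and it is dense in the classical topology.
\end{theorem}

The proof uses the following lemma. For a line bundle $M$, let
$M^{\times}$ be the complement of the zero section in its total space.
Fix a real number $q$ with $0<q<1$. Then $M^{\times}/q^{\Z}$ is a principal
bundle with fiber the elliptic curve $\C^*/q^{\Z}$. For $M=O(-1)$ on $\P^1$,
this is a Hopf surface. The lemma uses the standard idea, due to
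Gauduchon, of measuring the degree of a line bundle against a
$dd^c$-closed form \cite{Gau}.

\begin{lemma}
\label{descent}
Let $S$ be a smooth complex projective variety, $M$ a line bundle on $S$,
and $\pi:Y=M^{\times}/q^{\Z}\arrow S$ the projection. Let $\theta$ be a smooth
closed real $(1,1)$-form representing the class of an $\R$-divisor $N$ on $S$.
Suppose that a line bundle $L$ on $Y$ has a Hermitian metric with curvature
$\pi^*\theta$. Then $L$ is nef if and only if $N$ is nef.
\end{lemma}

{\bf Proof. }Let $\omega$ be a K\"ahler form in an ample class on $S$.
If $N$ is nef, then $[\theta+\epsilon\omega]$ is an ample real class for every
$\epsilon>0$, and so it contains a K\"ahler form. By the
$\partial\overline{\partial}$-lemma, there is a smooth function $\varphi$
on $S$ with $\theta+dd^c\varphi\geq -\epsilon\omega$. Multiplying the metric
on $L$ by $e^{-\varphi\circ\pi}$, we get curvature at least
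$-\epsilon\pi^*\omega$. So $L$ is nef.

Conversely, let $C$ be the normalization of an irreducible curve in $S$
with $N\cdot C<0$. Let $Y_C=Y\times_S C$, a compact complex surface. Choose a
Hermitian metric on $M$, and let $u=\log|v|^2$ for $v$ in $M^{\times}|_C$.
Multiplication by $q$ changes $u$ by a constant. Therefore
$$\eta=\frac{i}{2\pi}\,\partial u\wedge\overline{\partial}u$$
is a semipositive $(1,1)$-form on $Y_C$. We have $dd^c\eta=-(dd^cu)^2$,
which is zero because $dd^cu$ is pulled back from the curve $C$. The
integral of $\eta$ over each fiber of $Y_C\arrow C$ is $2\log(1/q)$.

The curvature of any smooth metric on $L$ has the form
$\Theta=\pi^*\theta+dd^c\psi$ for a smooth function $\psi$ on $Y$.
By Stokes's theorem,
$$\int_{Y_C}\Theta\wedge\eta=\int_{Y_C}\pi^*\theta\wedge\eta
=2\log(1/q)\,(N\cdot C).$$
This is a negative number which does not depend on the metric. On the
other hand, if $\Theta\geq-\epsilon\omega_Y$, then the integral is at least
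$-\epsilon\int_{Y_C}\omega_Y\wedge\eta$. That is impossible for small
$\epsilon$, and so $L$ is not nef. \qed

\medskip
{\bf Proof of Theorem \ref{three}. }We first construct a family of surfaces
with an $\R$-divisor. This step is a variant of Lesieutre's example
\cite{Les}, where nefness is also destroyed by $(-2)$-classes that are
effective only on special fibers. In order to end up in dimension 3, we
need a divisor with just one irrational coefficient. We also want the base
to be a curve.

Let $\Gamma\subset\P^2$ be a smooth cubic, with a flex as origin. Choose
points $p_1,\ldots,p_9$ in the group $\Gamma$ which are linearly independent
over $\Z$, and let $T=\Gamma-\{p_1,\ldots,p_9\}$. Let $S\arrow T$ be the
smooth projective family whose fiber $S_t$ is the blow-up of $\P^2$ at
$p_1,\ldots,p_9$ and $p_{10}=t$. Write $H$ for the pullback of a line and
$E_1,\ldots,E_{10}$ for the exceptional divisors. We also write $\Gamma$ for
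the strict transform of the cubic. Then $\Gamma\sim-K_{S_t}$ and
$\Gamma^2=-1$. Define line bundles on $S$ by
$$A=H-E_1-E_2-E_3,\qquad B=7H-3(E_4+\cdots+E_{10}).$$
On each fiber we have
$$A\cdot\Gamma=B\cdot\Gamma=0,\qquad A^2=-2,\qquad A\cdot B=7,\qquad B^2=-14.$$
Let $\lambda=(7+\sqrt{21})/2$, so that $\lambda^2-7\lambda+7=0$, and let
$$N=B+\lambda A.$$
Then $N^2=0$, $N\cdot\Gamma=0$, and $N\cdot H>0$. By the Hodge index theorem,
$N$ has nonnegative intersection with every effective divisor of
nonnegative self-intersection.

We now show that $N$ is nef on all but countably many fibers. Outside a
countable set of points $t$, the points $p_1,\ldots,p_{10}$ are linearly
independent over $\Z$. Fix such a $t$. If a curve in a class
$dH-\sum a_iE_i$ were disjoint from $\Gamma$, then we would have
$3d=\sum a_i$ and $\sum a_ip_i=0$, and so its class would be zero.
Thus every curve in $S_t$ meets $\G\!amma$.

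Suppose that $N\cdot C<0$ for an irreducible curve $C$ in $S_t$. Then $C^2<0$
and $C\neq\Gamma$, and hence $K_{S_t}\cdot C<0$. The adjunction formula gives
$C^2=-1$ and $C\cdot\Gamma=1$. It follows that $(C+\Gamma)^2=0$. Therefore
$N\cdot C=N\cdot(C+\Gamma)\geq0$, a contradiction. So $N$ is nef on $S_t$.

Next, we find a dense set of fibers on which $N$ is not nef. The number
$\delta=6-\lambda=(5-\sqrt{21})/2$ is a unit of norm 1 in $\Z[\lambda]$, and
$0<\delta<1$. For $k\geq1$, define integers $m_k$ and $u_k$ by
$\delta^k=m_k-u_k\lambda$. Comparing this with its Galois conjugate gives
$$m_k^2-7m_ku_k+7u_k^2=1,\qquad u_k=\frac{\delta^{-k}-\delta^k}{\sqrt{21}}.$$
In particular, $m_k$ and $u_k$ are positive, and $u_k$ tends to infinity.
The class $R_k=m_kA+u_kB$ satisfies
$$R_k^2=-2,\qquad R_k\cdot\Gamma=0,\qquad R_k\cdot H>0,$$
and
$$N\cdot R_k=(7-2\lambda)m_k+(7\lambda-14)u_k=-\sqrt{21}\,\delta^k<0.$$
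The line bundle $O(R_k)$ on $S_t$ is trivial on $\Gamma$ exactly when
$$m_k(p_1+p_2+p_3)+3u_k(p_4+\cdots+p_9+t)=0.$$
The solutions $t\in\Gamma$ form a coset of the subgroup of $3u_k$-torsion
points. As $k$ varies, the union of these cosets is dense in the classical
topology.

Let $t\in T$ be such a solution. We claim that $R_k$ is effective on $S_t$.
This is the usual argument for roots on an anticanonical surface.
Riemann-Roch gives $\chi(S_t,O(R_k))=0$. Since $R_k\cdot H>0$, Serre duality
shows that both $H^2(S_t,O(R_k))$ and $H^2(S_t,O(R_k-\Gamma))$ are zero.
By the exact sequence
$$0\arrow O(R_k-\Gamma)\arrow O(R_k)\arrow O_{\Gamma}\arrow0,$$
the group $H^1(S_t,O(R_k))$ maps onto $H^1(\Gamma,O)\cong\C$. So
$h^0(O(R_k))=h^1(O(R_k))\geq1$, as claimed. Since $N\cdot R_k<0$, the divisor
$N$ is not nef on $S_t$.

Finally, we turn $N$ into a line bundle. Let $\pi:X=A^{\times}/q^{\Z}\arrow S$
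be the elliptic bundle associated to $A$. Then $X\arrow T$ is a proper
submersion with connected fibers of dimension 3. Let $F$ be the flat line
bundle on $X$ given by
$$F=(A^{\times}\times\C)\big/\big((v,z)\sim(qv,q^{-\lambda}z)\big),$$
and let $L=\pi^*B\otimes F$. Choose Hermitian metrics on $A$ and $B$, with
curvature forms $\alpha$ and $\beta$. The function $|z|^2|v|^{2\lambda}$ is
invariant under the identification above, and so it defines a smooth
metric on $F$. Its curvature is
$-\lambda\,dd^c\log|v|^2=\lambda\pi^*\alpha$. Thus $L$ has a metric with
curvature $\pi^*(\beta+\lambda\alpha)$. By Lemma \ref{descent}, $L$ is nef on
$X_t$ if and only if $N$ is nef on $S_t$. We have shown that this fails on a
countable dense subset of $T$. \qed

\section{Nef hypersurfaces in dimension 4}

\begin{theorem}
\label{four}
There is a proper holomorphic submersion $W\arrow T$ onto a smooth connected
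algebraic curve, with connected fibers of dimension 4, and a hypersurface
$D\subset W$ which is smooth over $T$, with the following property. The set of
points $t\in T$ such that $O(D_t)$ is not nef on $W_t$ is countable, and it is
dense in the classical topology.
\end{theorem}

In Theorem \ref{three}, the irrational number $\lambda$ entered through the
choice of a flat line bundle. Here it is part of the complex structure of
$W_t$, which is a bundle of Hopf surfaces over $S_t$ with multipliers $q$ and
$q^{\lambda}$.

{\bf Proof. }We keep the notation $S\arrow T$, $A$, $B$, $\lambda$, and $N$ from
the proof of Theorem \ref{three}. Remove the zero section from the total space
of $A^{-1}\oplus B$, and let $W$ be the quotient by the infinite cyclic group
generated by
$$(v,w)\mapsto(qv,q^{\lambda}w).$$
Since $\lambda>0$, the action is free and properly discontinuous, and
$\pi:W\arrow S$ is a proper submersion. Let $D=\{w=0\}$, so that
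$D=(A^{-1})^{\times}/q^{\Z}$. It suffices to show that $O(D_t)$ is nef on $W_t$
if and only if $N$ is nef on $S_t$. Fix $t$, and work on that fiber.

Let $\mu(x,y)$ be a regularized maximum function \cite[Lemma I.5.18]{Dem}.
That is, $\mu$ is smooth, convex, and nondecreasing in each variable,
$\mu(x+c,y+c)=\mu(x,y)+c$, and $\mu(x,y)=\max(x,y)$ when $|x-y|\geq1$. The last
property lets us allow one of the variables to be $-\infty$. Choose metrics on
$A$ and $B$ with curvature forms $\alpha$ and $\beta$, and give $A^{-1}$ the
dual metric. The function
$$f=\log|w|^2-\mu\big(\lambda\log|v|^2,\ \log|w|^2\big)$$
is invariant under the cyclic group. It is zero near $\{v=0\}$, and hence it is
smooth on $W_t-D_t$. Near $D_t$, it is equal to $\log|w|^2-\lambda\log|v|^2$.
So there is a smooth metric on $O(D_t)$ in which the canonical section has
squared norm $e^f$. Its curvature is
$$\Theta=\pi^*\beta+dd^c\mu\big(\lambda\log|v|^2,\ \log|w|^2\big).$$

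Near $D_t$, we have $\Theta=\pi^*(\beta+\lambda\alpha)$. If $O(D_t)$ is nef,
then so is its restriction to $D_t$. Lemma \ref{descent}, with $M=A^{-1}$,
then shows that $N$ is nef.

Conversely, suppose that $N$ is nef. Let $\omega$ be a K\"ahler form in an ample
class on $S_t$, and let $\epsilon>0$. As in the proof of Lemma \ref{descent},
we can choose the metric on $B$ so that
$\beta+\lambda\alpha+\epsilon\omega\geq0$. Locally on $S_t$, write
$\beta+\epsilon\omega=dd^cg$. Away from $\{v=0\}$ and $\{w=0\}$,
$$dd^c(\lambda\log|v|^2+g)=\pi^*(\beta+\lambda\alpha+\epsilon\omega)\geq0,
\qquad dd^c(\log|w|^2+g)=\epsilon\pi^*\omega\geq0.$$
Since $\mu$ is convex and nondecreasing, the function
$$\mu(\lambda\log|v|^2+g,\ \log|w|^2+g)=\mu(\lambda\log|v|^2,\ \log|w|^2)+g$$
is plurisubharmonic there. That is, $\Theta+\epsilon\pi^*\omega\geq0$ on a dense
open set, and hence everywhere by continuity. So $O(D_t)$ is nef. \qed

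\section{Projective families}

\begin{theorem}
\label{proj}
Let $S\arrow T$ be a smooth projective family of connected surfaces over a
smooth complex curve. Let $N$ be an $\R$-divisor on $S$ which is nef on the very
general fiber, and whose numerical class on that fiber is not a real multiple of
a rational class. Let $p:Z\arrow S$ be a projective morphism and $L$ a $p$-ample
line bundle on $Z$. Suppose that $L-p^*N$ is nef on every fiber $Z_t$. Then $L$
is nef on $Z_t$ for all but finitely many $t\in T$.
\end{theorem}

The theorem applies to the divisor $N$ in the proof of Theorem \ref{three},
although $N$ itself fails to be nef on a dense set of fibers. So the
irrational part of $N$ cannot be canceled by a nef class in this way without
also removing all but finitely many of the bad fibers. We do not know whether
the theorem remains true when $L$ is only $p$-nef.

{\bf Proof. }By Noetherian induction, we can assume that the conclusion holds
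for every proper closed subvariety of $Z$. We can also assume that $Z$ is
irreducible and reduced, and that it dominates $T$. Let $\eta$ be a geometric
generic point of $T$. Then $N$ is nef on $S_{\eta}$, and $L-p^*N$ is nef on
$Z_{\eta}$. Hence $L$ is nef on $Z_{\eta}$.

Suppose first that $p$ is not surjective. Then $p(Z)_{\eta}$ is a finite union of
curves or points. For all but finitely many $t$, the irreducible components of
$p(Z)_t$ are specializations of those of $p(Z)_{\eta}$, and $N$ has the same degree
on corresponding curves. For those $t$, the class $p^*N$ is nef on $Z_t$, and
therefore so is $L$.

Now suppose that $p$ is surjective. The irreducible components of $Z_{\eta}$ are
Galois conjugate, and so each of them maps onto $S_{\eta}$. Let $V$ be one of
them, of dimension $n\geq2$. We claim that $L^n>0$ on $V$.

Suppose instead that $L^n=0$. Since $L$, $p^*N$, and $L-p^*N$ are all nef,
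$$0\leq L^{n-1}\cdot p^*N\leq L^n=0.$$
Let $\gamma=p_*(L^{n-1}\cdot V)$, a rational numerical class on the surface
$S_{\eta}$. It is nef, because every curve in $S_{\eta}$ pulls back to an
effective divisor on $V$. We have just shown that $\gamma\cdot N=0$. By the Hodge
index theorem, $\gamma$ is a real multiple of $N$. Since the line spanned by $N$
is irrational, it follows that $\gamma=0$. For an ample divisor $H$ on
$S_{\eta}$, we conclude that
$$L^{n-2}\cdot p^*N\cdot p^*H\leq L^{n-1}\cdot p^*H=\gamma\cdot H=0.$$
But the left side equals $(N\cdot H)(L^{n-2}\cdot G)$, where $G$ is a general fiber
of $V\arrow S_{\eta}$. This number is positive, because $N$ is nef and nonzero and
$L$ is ample on $G$. That contradiction proves the claim.

Thus $L$ is nef and big on the generic fiber of $Z\arrow T$. Apply Kodaira's lemma
on that fiber and spread out. After removing finitely many points from $T$, we
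can write $mL\sim P+E$ with $m>0$, $P$ ample over $T$, and $E$ an effective
Cartier divisor on $Z$. Every irreducible curve in a fiber $Z_t$ on which $L$ has
negative degree is then contained in $E$. By the induction hypothesis, $L$ is nef
on $E_t$ for all but finitely many $t$. So $L$ is nef on $Z_t$ for all but
finitely many $t$. \qed

\end{document}
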